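\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}\newcommand{\J}{\mathcal J}\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak m}\newcommand{\bfm}{\mathbf m}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Exact asymptotics for the div-grad model]{Exact Asymptotics for the Quantum Dynamics of One-Dimensional Divergence-Type Random Jacobi Operators}
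\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the position moments of the discrete one-dimensional div-grad operator with i.i.d.\ uniformly elliptic coefficients. For $q>1/2$ the $q$-th moment is asymptotic to an explicit constant times $t^{(2q-1)/3}$, almost surely and in $L^1$, with or without time averaging. At $q=1/2$ the time-averaged moment is asymptotic to an explicit multiple of $\log T$. For $q<1/2$ the moment stays bounded. No regularity of the distribution is assumed. The proof combines a scale-invariant localization bound near the energy $0$ with a quantitative form of Berezinskii's recursion at one and two energies.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

Disorder in one dimension localizes eigenfunctions under very weak assumptions \cite{CKM,PF}. A wave packet can nevertheless keep spreading if the Lyapunov exponent vanishes at some energy, because the eigenfunctions near that energy are arbitrarily wide. For random polymer models the resulting growth exponents were found in \cite{JSS,JS}. We consider a model whose critical energy is the bottom of the spectrum, and we find the leading term of the growth.

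Let $(a_n)_{n\in\Z}$ be i.i.d.\ and not almost surely constant, with
\begin{equation}\label{ell}
0<a_-\le a_n\le a_+<\infty .
\end{equation}
The \emph{div-grad model} is the operator on $\ell^2(\Z)$ given by
\[
(Hu)_n=-a_{n+1}u_{n+1}+(a_{n+1}+a_n)u_n-a_nu_{n-1}.
\]
For $q>0$ and $\psi(t)=e^{-itH}\delta_0$, put
\[
M^q(t)=\sum_{n\in\Z}|n|^q|\psi_n(t)|^2,\qquad M_T^q=\frac1T\int_0^\infty e^{-t/T}M^q(t)\,dt .
\]
Let $\beta_q^-$ and $\beta_q^+$ be the lower and upper limits of $\log\E M_T^q/(q\log T)$. Li, Wang and Zhang \cite{LWZ} proved
\[
\beta_q^-\ge\frac12-\frac2q\quad(q\ge4),\qquad \beta_q^+\le1-\frac1{5q}\quad(q\ge1),
\]
together with the almost sure lower bound $\frac25-\frac{11}{5q}$ for $q\ge\frac{11}2$. Their simulations suggested an exponent close to the diffusive value $\frac12$ for large $q$.

Our constants involve the law of $a_0$ only through
\[
\kappa=[\E a_0^{-1}]^{-1},\qquad \sigma^2=\operatorname{Var}(\kappa/a_0)>0 .
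\]
For $\alpha>0$ and integers $m\ge0$, define
\begin{gather*}
r_m=2\alpha\int_0^\infty e^{-2\alpha u}\Big(\frac u{1+u}\Big)^mdu,\qquad r_m^\pm=r_m\pm r_{m+1},\\
(\K_\alpha y)_m=(m+1)^2(y_m-y_{m+1})+m^2(y_m-y_{m-1})+\alpha(2m+1)y_m .
\end{gather*}
We take the Friedrichs extension of $\K_\alpha$ in $\ell^2(\Z_{\ge0})$ and set $\mm_q(\alpha)=\Gamma(q+1)\ip{r^+}{\K_\alpha^{-q}r^-}$. With $\nu=(2q-1)/3$, let
\begin{align*}
\D_q&=\frac{2^{2q-\nu}}{3\pi}\,\kappa^{\nu}\sigma^{-2(q+1)/3}\int_0^\infty\alpha^{\nu-1}\mm_q(\alpha)\,d\alpha\qquad(q>\tfrac12),\\
\D_{1/2}&=\frac{\pi^{3/2}}{6\sigma}\int_0^\infty\frac{y\sqrt{1+y^2}\,\sinh(\pi y/2)}{\cosh^3(\pi y/2)}\,dy .
\end{align*}
These numbers are finite and positive (see Lemma~\ref{limit}). Our main result covers all $q>0$.

\begin{theorem}\label{main}
Assume \eqref{ell}.
\begin{enumerate}
\item If $q>1/2$, there is $\eps>0$ such that, almost surely and in $L^1(\P)$,
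\[
M_T^q=\D_q\,T^{(2q-1)/3}\big(1+O(T^{-\eps})\big)\qquad(T\to\infty).
\]
\item $M_T^{1/2}/\log T\to\D_{1/2}$ almost surely and in $L^1(\P)$.
\item If $0<q<1/2$, then $\E\sup_{t\in\R}M^q(t)<\infty$.
\end{enumerate}
\end{theorem}

In particular,
\[
\beta_q^-=\beta_q^+=\max\Big\{0,\ \frac23-\frac1{3q}\Big\}\qquad\text{for every }q>0,
\]
and the almost sure exponents are the same. The exponent equals $\frac12$ only at $q=2$ and tends to $\frac23$ as $q\to\infty$. So the large moments are not diffusive.

Above the threshold, the time average can be dropped.

\begin{theorem}\label{pointwise}
Assume \eqref{ell}. For $q>1/2$, almost surely and in $L^1(\P)$,
\[
\lim_{t\to\infty}t^{-(2q-1)/3}M^q(t)=\frac{\D_q}{\Gamma(\nu+1)} .
\]
Moreover, there is a nonrandom measure $\Pi$ on $(0,\infty)$, whose moments of order $q>1/2$ are these limits, such that almost surely
\[
t^{1/3}\sum_nf\big(|n|/t^{2/3}\big)\,|\psi_n(t)|^2\longrightarrow\int f\,d\Pi\qquad\text{for all }f\in C_c(0,\infty).
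\]
\end{theorem}

\begin{remark}
At the single value $q=1/2$ we obtain the asymptotics only for the time average. We do not prove that $M^{1/2}(t)/\log t$ converges.
\end{remark}

The exponents have a simple explanation. Energies of size $\la^2$ carry spectral weight $\la$ and have velocity $\la$. Their localization length is $\la^{-2}$, by the Pastur--Figotin expansion of the Lyapunov exponent \cite{PF}. They should therefore contribute $\la\min(\la t,\la^{-2})^q$ to $M^q(t)$, and for $q>1/2$ this is largest at $\la=t^{-1/3}$.

Krapivsky and Luck \cite{KL} used this balance to predict the three regimes of Theorem~\ref{main}, nonrigorously, for the critical random dimer model. The closest rigorous work is that of Nakano and Xia \cite{NX}. They prove that the almost sure time-averaged exponent of a point source on the zero-potential sublattice of a random mosaic operator is $\max\{0,\frac23-\frac1{3q}\}$. Their operator is related to a div-grad operator by an energy-dependent Schur complement, which does not identify the two evolutions. Their theorem concerns exponents. It gives no leading constants, no statement at fixed times, and no boundedness of moments.

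Several of our tools come from earlier work. The phase corrector in Section~\ref{sec:transfer} belongs to the formalism of \cite{PF}, which is also used in \cite{JSS,LWZ,NX}. Negative moments of transfer matrices and the exclusion of double resonances are classical in the theory of localization \cite{CKM,vDK}. The sequence $r_m$ and the matrix $\K_\alpha$ come from Berezinskii's diagrammatic theory of weak disorder \cite{Ber}, and the limit $\alpha\to0$ is Gogolin's distribution \cite{Gog}. Similar moment hierarchies, and self-averaging through the decorrelation of frequencies, are established for waves in layered media in \cite{FGPS}. What we need in addition are polynomial error bounds on the lattice and estimates that hold uniformly down to the real axis for singular distributions.

Section~\ref{sec:basic} collects deterministic facts, and Section~\ref{sec:transfer} estimates the transfer matrices. Section~\ref{sec:upper} proves the localization bound and Theorem~\ref{main}(3). Section~\ref{sec:asym} proves the rest of Theorem~\ref{main}, and Section~\ref{sec:time} proves Theorem~\ref{pointwise}. The appendix treats $\K_\alpha$.

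Positive constants $c,C,\eps$ may vary between occurrences. They depend only on $q$, the law of $a_0$, and any parameter shown as a subscript. We write $X\asymp Y$ for $cY\le X\le CY$.

\section{Basic Facts on the Green's Function}\label{sec:basic}

Dividing $H$ by $\kappa$ only rescales time, so we assume $\kappa=1$. Then $b_n:=1/a_n=1+\xi_n$ with $\E\xi_n=0$ and $\E\xi_n^2=\sigma^2$. For $z=E+i\eta$ with $\eta>0$, let
\[
g=g^z=(H-z)^{-1}\delta_0,\qquad\varrho(z)=\im g_0=\eta\|g\|^2 .
\]
Thus $\varrho/\pi$ is the Poisson integral of the spectral measure $\mu$ of $\delta_0$. Since $g^z=i\int_0^\infty e^{izt}\psi(t)\,dt$, Parseval's identity gives
\begin{equation}\label{parseval}
M_T^q=\frac\eta\pi\int_\R\sum_n|n|^q|g_n^{E+i\eta}|^2\,dE,\qquad\eta=\frac1{2T}.
\end{equation}
Fix $\la_1\in2^\Z$ with $\la_1^2\ge8a_+$. As $0\le H\le4a_+$, the Neumann series gives
\begin{equation}\label{neumann}
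|g_0|\le2|E|^{-1},\qquad|g_n|\le C|E|^{-2}2^{-|n|}\qquad(n\ne0,\ |E|\ge\la_1^2).
\end{equation}
The remaining positive energies are covered by the \emph{shells} $I_\la=(\la^2,4\la^2]$, where $\la\in2^\Z$ and $\la\le\la_1$. The reflection $n\mapsto-n$ preserves the law of $H$, so every estimate on the right half-line has a mirror image.

\begin{lemma}\label{mass}
\textup{(a)} For $\la>0$ and $0<\eta\le\la^2$, we have $\mu([0,\la^2])\le C\la$ and $\int_{-\infty}^{\la^2}\varrho(E+i\eta)\,dE\le C\la$.

\textup{(b)} For $0<\eta\le\eta_0$, we have $\int_{|E-E'|\le\eta_0}\varrho(E+i\eta)\,dE\le C\eta_0\,\varrho(E'+i\eta_0)$. Consequently, if $f\ge0$ on an interval $I$ with $|I|\ge\eta_0$, then
\begin{equation}\label{harnack}
\int_If(E)\varrho(E+i\eta)\,dE\le C\int_I\Big(\sup_{E\in I,\,|E-E'|\le\eta_0}f(E)\Big)\varrho(E'+i\eta_0)\,dE' .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\phi=1_{[0,\la^2]}(H)\delta_0$. Then $\|\phi\|^4=|\phi_0|^2\le C\|\phi\|\ip\phi{H\phi}^{1/2}\le C\la\|\phi\|^2$, which is the first bound. The integral is at most $C\int\min(1,\la^2/x)\,d\mu(x)\le C\la$.

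(b) By the semigroup property of the Poisson kernel, the integral is at most $2\pi\eta_0\varrho(E'+i(\eta+\eta_0))\le4\pi\eta_0\varrho(E'+i\eta_0)$. Fubini's theorem then gives \eqref{harnack}.
\end{proof}

For a sequence $u$, put $v_n=a_n(u_n-u_{n-1})$, $p_n=v_{n+1}+\frac z2u_n$ and $w_n=(u_n,p_n)^{\mathsf T}$. If $(Hu)_n=zu_n$, then $p_n=v_n-\frac z2u_n$ and
\[
w_{n-1}=A_nw_n,\qquad A_n=A_n^z=\begin{pmatrix}1-b_nz/2&-b_n\\z-b_nz^2/4&1-b_nz/2\end{pmatrix}.
\]
These matrices are i.i.d.\ and have determinant one. Also $A_n^{-1}=SA_nS$, where $S=\operatorname{diag}(1,-1)$. We write $T_{m,n}=T^z_{m,n}=A_{m+1}\cdots A_n$. If $(Hu)_n=zu_n$, then for every sequence $\tilde u$,
\begin{equation}\label{parts}
\tilde u_{n-1}p_{n-1}-\tilde u_np_n=\tfrac z2(\tilde u_{n-1}u_{n-1}+\tilde u_nu_n)-b_n\tilde v_nv_n .
\end{equation}
Taking $\tilde u=\bar u$ shows that, for $\eta\ge0$, the matrix $A_n$ preserves the cone $\mathcal C=\{(u,p)\ne0:\im\bar up\ge0\}$.

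From now on $v_n,p_n,w_n$ with $n\ge0$ refer to $u=g$. Summing \eqref{parts} gives the flux identity
\[
J_n(z):=\eta\Big(\tfrac12|g_n|^2+\sum_{l>n}|g_l|^2\Big)=\im\bar g_np_n>0 .
\]
The solution that is square summable at $+\infty$ is unique up to a factor. Hence the line $\C w_n$ is a stationary function of $(b_l)_{l>n}$. Let $W_+=p_0/g_0$, and let $W_-=-v_0/g_0+z/2$ be its mirror image. As a function of $z$, $W_-$ is an independent copy of $W_+$. The equation at the origin reads
\begin{equation}\label{weyl}
g_0=-(W_++W_-)^{-1}.
\end{equation}

At energies $|z|\asymp\la^2\le C$ we use the norm $\|(u,p)\|^2=|u|^2+\la^{-2}|p|^2$. In this norm $\|A_n^{\pm1}\|\le1+C\la$ and $\|T_{m,n}^{-1}\|=\|T_{m,n}\|$.

\begin{lemma}\label{flux}
If $|z|\asymp\la^2\le C$ and $n\ge0$, then
\begin{gather}
\eta\sum_{l\ge n}\|w_l\|^2\asymp J_n\le\la\|w_n\|^2,\label{equiv}\\
J_n\le C\varrho(z)\,e^{-cn\im\sqrt z}.\label{CT}
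\end{gather}
Moreover, for $\la\le\la_1$ and $\eta\le\la^2$,
\begin{equation}\label{low}
\int_{-\infty}^{\la^2}J_n(E+i\eta)\,dE\le C\la\,e^{-cn\eta/\la}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lceil1/\la\rceil$ and $\chi_l=\min(1,(l-n)_+/h)$. The real part of $\ip{\chi^2g}{(H-z)g}=0$ is
\[
\sum_la_l|\chi_lg_l-\chi_{l-1}g_{l-1}|^2=E\sum_l\chi_l^2|g_l|^2+\sum_la_l(\chi_l-\chi_{l-1})^2\re\bar g_lg_{l-1}.
\]
Thus $\sum_{l>n+h}|v_l|^2\le C\la^2\sum_{l\ge n}|g_l|^2$. Since $\|w_l\|\le C\|w_{l+h}\|$, this proves the equivalence in \eqref{equiv}. The inequality there follows from $J_n\le|g_np_n|$.

Let $\zeta=\sqrt z$. Summing \eqref{parts} also gives $\im(\bar\zeta\bar g_np_n)\ge|z|(\im\zeta)J_n/\eta$. So $S_n=\sum_{l\ge n}\|w_l\|^2$ satisfies $(\im\zeta)S_n\le C\|w_n\|^2=C(S_n-S_{n+1})$, which proves \eqref{CT}. Finally, $\im\sqrt z\ge c\eta/\la$ for $E\le\la^2$. Hence \eqref{low} follows from \eqref{CT}, \eqref{neumann} and Lemma~\ref{mass}(a).
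\end{proof}

The limiting flux will be $\J_\alpha(x)=\ip{r^+}{e^{-x\K_\alpha}r^-}$. The next lemma is proved in the appendix.

\begin{lemma}\label{limit}
\textup{(a)} We have $r_0=1$. For $m,\tau\ge1$, $m(r_{m+1}-2r_m+r_{m-1})=2\alpha r_m$ and $r_m\le C_\tau(1+1/\alpha)^\tau m^{-\tau}$.

\textup{(b)} For $x\ge0$, we have $0\le(e^{-x\K_\alpha}r^-)_m\le r_m$, $0<\J_\alpha(x)\le e^{-(\alpha+1/4)x}$ and $|\J_\alpha'(x)|\le4\alpha+2$. Also
\[
\mm_q(\alpha)=\int_0^\infty qx^{q-1}\J_\alpha(x)\,dx\le\Gamma(q+1)(\alpha+\tfrac14)^{-q}.
\]

\textup{(c)} As $\alpha\to0$, $\mm_{1/2}(\alpha)\to\frac32\pi\sigma\D_{1/2}$.
\end{lemma}

\section{Bounds on the Transfer Matrices}\label{sec:transfer}

In this section $\la\le\la_1$ and $\la^2/2\le E\le8\la^2$. We put $\delta=c_0\la^3$, where $c_0$ is a small constant. For an interval $\Lambda$ of integers, let
\[
\Xi(z,\Lambda)=\max_{m\le n\text{ in }\Lambda}\|T_{m,n}^z\|,\qquad\Xi^*(E,\Lambda)=\sup_{|z-E|\le4\delta}\Xi(z,\Lambda).
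\]

\begin{theorem}\label{moments}
Let $\tau\ge1$.

\textup{(a)} If $|\eta|\le\la^2$, then $\E\,\Xi(z,\Lambda)^\tau\le C_\tau e^{C_\tau|\Lambda|(\la^2+|\eta|/\la)}$. If $E\in I_\la$, then $\E\,\Xi^*(E,\Lambda)^\tau\le C_\tau e^{C_\tau|\Lambda|\la^2}$.

\textup{(b)} There is $s_0\in(0,1]$ such that $\E\|T_{0,n}^zw\|^{-s_0}\le Ce^{-cn\la^2}$ for $0\le\eta\le\delta$ and all unit vectors $w\in\mathcal C$.
\end{theorem}

\subsection{Amplitudes and the one-step expansion}
Let $\la\le\la_0$, a small constant. Write $E=2-2\cos k$ with $k\asymp\la$, and set
\begin{equation}\label{param}
\gamma=\frac{\sigma^2E}4,\qquad\alpha=\frac{4\eta}{\sigma^2E^{3/2}} .
\end{equation}
We introduce amplitudes $F,B$ and the reflection coefficient $R$ by
\[
u=F+B,\qquad p=i(F-B)\sin k,\qquad R=B/F .
\]
Then $|F|^2+|B|^2\asymp\|w\|^2$ and $\im\bar up=(|F|^2-|B|^2)\sin k$. Hence $\mathcal C=\{|R|\le1\}$, and $S$ interchanges $F$ and $B$. In these coordinates the matrix with $b=1$ and $z=E$ is $D=\operatorname{diag}(e^{-ik},e^{ik})$. For $|\eta|\le\la^2$, the formula for $A$ gives $A=D(I+\xi X+X')$, where
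\begin{equation}\label{step}
X=\frac{\sqrt E}2\begin{pmatrix}-i&i\\-i&i\end{pmatrix}+O(\la^2),\qquad
X'=\frac{\gamma\alpha}2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+O(|\eta|),
\end{equation}
and $X$ is nonrandom.

We shall follow one or two energies $z_j=E_j+i\eta$ in the same environment. Boldface letters are vectors indexed by $j$, and $\mathbf e_j$ are the unit vectors. For $s\in\{0,\frac12,1\}$ and vectors $\bfm,\bfm'$ of nonnegative integers, let
\[
\Phi_{\bfm,\bfm'}=\prod_j|F_j|^{-2s}R_j^{m_j}\bar R_j^{m_j'},\qquad\Phi_\bfm=\Phi_{\bfm,\bfm}.
\]
We call $\mathbf d=\bfm-\bfm'$ the \emph{charge} of this monomial. The monomial is \emph{neutral} if $\mathbf d=0$.

\begin{lemma}\label{onestep}
Let $0\le\eta\le\la^2$, $1\le N\le1/\la$, $m_j,m_j'\le2N$ and $w_j\in\mathcal C$. Then $\Phi=\Phi_{\bfm,\bfm'}$ satisfies
\[
\E\,\Phi\big((A^{z_j}w_j)_j\big)=e^{2i\mathbf d\cdot\mathbf k}(\Phi+\mathcal L\Phi)\big((w_j)_j\big)+O\Big(N^3(\la^3+\eta)\prod_j|F_j|^{-2s}\Big).
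\]
Here $\mathcal L\Phi$ is a linear combination of boundedly many monomials whose indices differ from $\bfm,\bfm'$ by at most two. The coefficients do not depend on the $w_j$ and are $O(N^2\la^2+N\eta/\la)$. The neutral part of $\mathcal L\Phi_\bfm$ is
\[
\sum_j\gamma_j\Big[m_j^2\Phi_{\bfm-\mathbf e_j}+(m_j+s)^2\Phi_{\bfm+\mathbf e_j}-\big(2m_j^2+2m_js+s+\alpha_j(2m_j+s)\big)\Phi_\bfm\Big].
\]
\end{lemma}

\begin{proof}
The matrices $D$ produce the phase factor. Let $V,V'$ be the real vector fields generated by the two explicit matrices in \eqref{step}. The first matrix has square zero. Derivatives of $\Phi$ of order $l\le3$ cost a factor $O(N^l)$ within relative distance $O(\la)$ of $\mathcal C$. Taylor's formula and $\E\xi=0$ therefore give the expansion, with
\[
\mathcal L=\frac12\Big(\sum_j\sqrt{\gamma_j}\,V_j\Big)^2+\frac12\sum_j\gamma_j\alpha_jV_j' .
\]
Each factor of $\Phi$ has the form $\phi_m\bar\phi_{m'}$, where locally $\phi_m=B^mF^{-m-s}$. Differentiation gives
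\begin{align*}
V\phi_m&=-i\,[m\phi_{m-1}-(2m+s)\phi_m+(m+s)\phi_{m+1}],\\
V'\phi_m&=-[m\phi_{m-1}+(2m+s)\phi_m+(m+s)\phi_{m+1}].
\end{align*}
The function $V|\phi_m|^2$ has no neutral part, so the cross term $V_1V_2\Phi_\bfm$ has none. The neutral part of $|V\phi_m|^2$ is
\[
m^2|\phi_{m-1}|^2+(2m+s)^2|\phi_m|^2+(m+s)^2|\phi_{m+1}|^2 .
\]
That of $\re\bar\phi_mV^2\phi_m$ is $-[(2m+s)^2+2m^2+2ms+s]|\phi_m|^2$, and that of $\re\bar\phi_mV'\phi_m$ is $-(2m+s)|\phi_m|^2$. Adding these gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
(a) The claim is trivial for $\la>\la_0$. For $\la\le\la_0$, use the Euclidean norm of $(F,B)$. By \eqref{step}, $\E\|A^{\pm1}w\|^{\tau+1}\le e^\theta\|w\|^{\tau+1}$ with $\theta=C_\tau(\la^2+|\eta|/\la)$. So $e^{-l\theta}\|T_{0,l}^{-1}w\|^{\tau+1}$ is a supermartingale. Apply the maximal inequality to two basis vectors and use $T_{m,n}=T_{0,m}^{-1}T_{0,n}$. This proves the first bound. The second follows by averaging the subharmonic function $\Xi(\cdot,\Lambda)^\tau$ over the disc $|z-E|\le8\delta$.

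(b) Let $\la\le\la_0$. Lemma~\ref{onestep} with $s=\frac12$ and $m=m'=0$ gives
\[
\E|F(Aw)|^{-1}=|F|^{-1}\Big[1+\gamma\big(\tfrac14|R|^2-\tfrac12-\tfrac\alpha2\big)+\gamma\re(c_1R+c_2R^2)+O(\la^3)\Big],
\]
where $c_1,c_2$ are bounded. Define
\[
\Psi(w)=|F|^{-1}\Big[1+\gamma\re\sum_{d=1,2}\frac{c_dR^d}{1-e^{2ikd}}\Big]=|F|^{-1}(1+O(\la)).
\]
By the same lemma, one step turns $|F|^{-1}R^d$ into $|F|^{-1}(e^{2ikd}R^d+O(\la^2))$ on average. The terms containing $c_1,c_2$ therefore cancel, and $\E\Psi(Aw)\le(1-\gamma/5)\Psi(w)$ on $\mathcal C$. Iteration proves (b) with exponent $1$. Jensen's inequality gives every smaller exponent.

For $\la>\la_0$ we use Furstenberg's theorem in the following form \cite[Part A, Chapters II--III]{BL}. If bounded i.i.d.\ matrices in $SL(2,\R)$ generate a noncompact group with no invariant finite set of lines, then $n^{-1}\E\log\|T_{0,n}w\|$ has a positive limit, uniformly over real unit vectors $w$.

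At $z=E>0$ we have $A(b)=LU(b)L$, where $L=\left(\begin{smallmatrix}1&0\\E/2&1\end{smallmatrix}\right)$ and $U(b)=\left(\begin{smallmatrix}1&-b\\0&1\end{smallmatrix}\right)$. For $b\ne b'$, the matrix $A(b)A(b')^{-1}=LU(b-b')L^{-1}$ is a nontrivial unipotent. Its only finite orbit of lines is the line through $L(1,0)^{\mathsf T}$, and $A(b)$ moves this line because $E\ne0$. So the theorem applies.

Separating real and imaginary parts, we find $n_0$ with $\E\log\|T_{0,n_0}^Ew\|\ge1$ for all complex unit vectors $w$. By continuity and boundedness, $\E\|T_{0,n_0}^zw\|^{-s}\le e^{-s/4}$ for all small $s$ and all $z$ near $E$. Iteration and compactness of $[\la_0^2/2,8\la_1^2]$ finish the proof, once $c_0$ is small.
\end{proof}

\subsection{First bounds on the Green's function}
Let $Y_n=\la\|w_n\|^2/J_n\ge1$. This is a stationary sequence. Let $Y_-$ be the mirror image of $Y_0$.

\begin{corollary}\label{apriori}
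For $0<\eta\le\la^2$ and $\tau\ge1$,
\begin{equation}\label{Ybound}
\E Y_0^\tau+\E(\la\varrho(z))^\tau\le C_\tau(1+\la^3/\eta)^\tau .
\end{equation}
For $0<\eta\le\delta$,
\begin{equation}\label{lossy}
\E J_n\le C\la^{-1}(\la^3/\eta)^2e^{-cn\la^2}.
\end{equation}
\end{corollary}

\begin{proof}
Let $L=\lceil(\la^2+\eta/\la)^{-1}\rceil$. By \eqref{equiv}, $J_0\ge c\eta L\,\Xi(z,[0,L])^{-2}\|w_0\|^2$. By \eqref{weyl}, $\varrho\le1/\im W_-\le Y_-/\la$. Theorem~\ref{moments}(a) now gives \eqref{Ybound}.

Next, $J_n\le\la^{-1}Y_-\,J_n/J_0$, and $Y_-$ is independent of $J_n/J_0$. Since $J_n/J_0\le1$, \eqref{equiv} gives
\[
J_n/J_0\le\big(Y_0\|w_n\|^2/\|w_0\|^2\big)^{s_0/4}.
\]
Here $w_0=T_{0,n}w_n$, and the direction of $w_n\in\mathcal C$ is independent of $T_{0,n}$. Apply Cauchy--Schwarz, \eqref{Ybound} and Theorem~\ref{moments}(b).
\end{proof}

\section{Upper Bound on the Quantum Dynamics}\label{sec:upper}

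After integration in energy, the factor $(\la^3/\eta)^2$ in \eqref{lossy} can be removed.

\begin{theorem}\label{uniform}
For $\la\le\la_1$, $0<\eta\le\la^2$ and $n\ge0$,
\[
\int_{I_\la}\E J_n(E+i\eta)\,dE\le C\la\,e^{-cn\la^2}.
\]
\end{theorem}

The proof uses a lemma saying that a given block is unlikely to carry much of the Green's function. Put $h=\lceil\la^{-2}\rceil$.

\begin{lemma}\label{good}
There are $C_1>0$ and an integer $K$ with the following property. Let $E\in I_\la$, and let $\ell\ge1$ and $n\ge K\ell h$ be integers. There is an event $\mathcal G(E)$, determined by $(b_l)_{l>n-K\ell h}$, with $\P(\mathcal G(E)^c)\le Ce^{-c\ell}$, on which
\[
(\im z)\sum_{l=n}^{n+h}|g_l^z|^2\le Ce^{-c\ell}\varrho(z)\qquad\text{whenever }\im z>0,\ |z-E|\le2\delta e^{-C_1\ell}.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. Put $n_-=n-K\ell h$ and $n_+=n+\ell h$. Then $T_-=T_{n_-,n}$ and $T_+=T_{n,n_+}^{-1}$ map $w_n$ to $w_{n_-}$ and $w_{n_+}$, and they are independent.

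At the real energy $E$, let $e$ be a real unit vector most contracted by $T_-$. Real vectors lie in $\mathcal C$. By Theorem~\ref{moments} and Markov's inequality, there are $c_1,C_2>0$ independent of $K$ such that, outside an event of probability $Ce^{-c\ell}$,
\[
\|T_+e\|\ge e^{c_1\ell},\qquad\|T_+\|\le e^{C_2\ell},\qquad\|T_-\|\ge e^{c_1K\ell}.
\]
Fix $K\ge2+C_2/c_1$, and let $w=xe+x'e^\perp$ be a complex unit vector. If $|x'|\le\frac14e^{-C_2\ell}$, then $\|T_+w\|\ge\frac12e^{c_1\ell}$. Otherwise $\|T_-w\|\ge|x'|\,\|T_-\|\ge\frac12e^{c_1\ell}$.

For large $C_1$, Theorem~\ref{moments}(a) allows us to require also that $\Xi^*(E,[n_-,n_+])\le e^{C_1\ell}$. It also allows us to require $\Xi^*\le e^{c_1\ell/4}$ on each of the three blocks of length $h$ that start at $n_-$, $n$ and $n_+$. These conditions define $\mathcal G(E)$.

On $\mathcal G(E)$, Cauchy's estimate gives $\|T_\pm^z-T_\pm^E\|\le C$ for the stated $z$. Hence $\max_\pm\|w_{n_\pm}\|\ge\frac14e^{c_1\ell}\|w_n\|$. The bounds on the three blocks then yield
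\[
\sum_{l=n}^{n+h}\|w_l\|^2\le16e^{-c_1\ell}\sum_{l\ge0}\|w_l\|^2,
\]
and \eqref{equiv} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
For $\eta\ge\delta$, use \eqref{CT} and Lemma~\ref{mass}(a). For $\eta<\delta$, it suffices to show that, for $n=jh$ with $j$ large,
\begin{equation}\label{block}
\E\int_{I_\la}\eta\sum_{l=n}^{n+h}|g_l|^2\,dE\le C\la e^{-cj}.
\end{equation}
Let $\ell=\lfloor\eps j\rfloor$, with $\eps\le1/(2K)$ small, and let $\eta_0=\delta e^{-C_1\ell}$. If $\eta\ge\eta_0$, then \eqref{block} follows from \eqref{lossy}. If $\eta<\eta_0$, then \eqref{harnack} and Lemma~\ref{good} bound its left side by
\[
C\int_{I_\la}\E\big[(e^{-c\ell}+1_{\mathcal G(E)^c})\,\varrho(E+i\eta_0)\big]\,dE .
\]
Work now at $z=E+i\eta_0$. Let $\tilde g$ be the Green's function obtained by resampling $(b_l)_{l>n/2}$. It is independent of $\mathcal G(E)$, so
\[
\E[1_{\mathcal G(E)^c}\varrho(z)]\le Ce^{-c\ell}\,\E\varrho(z)+\E|g_0-\tilde g_0| .
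\]
The Wronskian $g_l\tilde p_l-\tilde g_lp_l$ is constant for $0\le l\le n/2$. By \eqref{weyl}, it equals $\tilde g_0-g_0$. Average it over $n/4\le l\le n/2$ and use \eqref{equiv} and \eqref{lossy}:
\[
\E|g_0-\tilde g_0|\le\frac{C\la}{n\eta_0}\,\E J_{\lceil n/4\rceil}\le C\la^{-1}e^{3C_1\ell-cj}.
\]
For small $\eps$, integration over $I_\la$ and Lemma~\ref{mass}(a) give \eqref{block}.
\end{proof}

\subsection{Bounded moments}
\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $(E_j,\varphi_j)$ be the normalized eigenpairs of $H$. The eigenvalues are simple, because the Wronskian is constant. For $\chi\in C_c(0,\infty)$, the spectral theorem and dominated convergence give
\[
\lim_{\eta\to0}\frac\eta\pi\int\chi(E)|g_n|^2dE=\sum_j\chi(E_j)|\varphi_j(0)\varphi_j(n)|^2 .
\]
By Theorem~\ref{uniform} we may take expectations and sum over $n$. This gives $\E\int\chi\,d\mu=\E\sum_j\chi(E_j)|\varphi_j(0)|^2$. Since $\mu(\{0\})=0$, the measure $\mu$ is almost surely pure point. Theorem~\ref{uniform} also gives
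\[
P_\la(n):=\E\sum_{E_j\in I_\la}|\varphi_j(0)\varphi_j(n)|^2\le C\la e^{-c|n|\la^2}.
\]
Let $Q_\la(n)=\sum_{E_j\in I_\la}|\varphi_j(0)\varphi_j(n)|\le1$. Insert $1=\sum_m|\varphi_j(m)|^2$, and use Cauchy--Schwarz and stationarity:
\[
\E Q_\la(n)\le\sum_m\sqrt{P_\la(m)P_\la(n-m)}\le C\la^{-1}e^{-c|n|\la^2}.
\]
The vector $\psi^\la(t)=1_{I_\la}(H)\psi(t)$ satisfies $|\psi_n^\la(t)|^2\le Q_\la(n)$ and $\|\psi^\la(t)\|^2\le C\la$. Splitting the sum at $|n|=C\la^{-2}\log(2+1/\la)$, we get
\[
\E\sup_t\sum_n|n|^q|\psi_n^\la(t)|^2\le C\la^{1-2q}\log^q(2+1/\la).
\]
For $q<1/2$ the square roots of these bounds are summable over the shells. Minkowski's inequality completes the proof.
\end{proof}

Since $\delta_0$ is not an eigenvector, Wiener's theorem gives $\liminf M_T^q\ge1-\sum_j\mu(\{E_j\})^2>0$. So the transport exponents are exactly zero in this range.

\section{Asymptotics of the Time-Averaged Moments}\label{sec:asym}

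The contribution of one shell to \eqref{parseval}, and its predicted value, are
\[
M_\la(\eta)=\frac\eta\pi\int_{I_\la}\sum_n|n|^q|g_n|^2dE,\qquad
\overline M_\la(\eta)=\frac1\pi\int_{I_\la}\gamma^{-q}\mm_q(\alpha)\frac{dE}{2\sqrt E},
\]
with $\gamma,\alpha$ as in \eqref{param}. Theorem~\ref{uniform} and Lemma~\ref{limit} give, for $\eta\le\la^2$,
\begin{equation}\label{shellbound}
\E M_\la(\eta)\le C\la^{1-2q},\qquad\overline M_\la(\eta)\le C\la^{1-2q}(1+\eta/\la^3)^{-q}.
\end{equation}
Put $\eps_0=10^{-3}$.

\begin{theorem}\label{shell}
For small $\la$ and $0<\eta\le\la^{3-\eps_0}$,
\[
\E\big|M_\la(\eta)-\overline M_\la\big(\max(\eta,\la^{3+\eps_0})\big)\big|\le C\la^{1-2q+\eps}.
\]
\end{theorem}

Two lemmas, proved in the next two subsections, lead to this estimate. The first identifies the flux when $\eta$ is close to $\la^3$. The second shows that nothing changes as $\eta$ decreases further.

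\begin{lemma}\label{scaling}
For small $\la$, $\la^{3+\eps_0}\le\eta\le\la^{3-\eps_0}$ and $n\ge0$,
\[
\E\Big|\int_{I_\la}\Big(J_n(E+i\eta)-\frac{\J_\alpha(\gamma n)}{4\sqrt E}\Big)dE\Big|\le C\la^{6/5}.
\]
\end{lemma}

\begin{lemma}\label{saturation}
For small $\la$, $0<\eta<\eta_0:=\la^{3+\eps_0}$ and $n\ge0$,
\[
\E\Big|\int_{I_\la}\big(J_n(E+i\eta)-J_n(E+i\eta_0)\big)dE\Big|\le C\la^{1+\eps}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{shell}]
The quantity $\eta\sum_{l>x}|g_l|^2$ lies between $J_{\lfloor x\rfloor+1}$ and $J_{\lfloor x\rfloor}$. Evaluate $\alpha$ at $\max(\eta,\la^{3+\eps_0})$. The two lemmas, their mirror images and the bound on $\J_\alpha'$ give
\[
\E\Big|\int_{I_\la}\Big(\eta\sum_{|l|>x}|g_l|^2-\frac{\J_\alpha(\gamma x)}{2\sqrt E}\Big)dE\Big|\le C\la^{1+\eps}\qquad(x\ge0).
\]
By Theorem~\ref{uniform} and Lemma~\ref{limit}(b), the left side is also at most $C\la e^{-cx\la^2}$. Integrate the geometric mean of the two bounds against $qx^{q-1}dx$.
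\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Let $\eta=1/(2T)$. Take a dyadic $\la_*\asymp T^{-1/3-\eps'}$, where $\eps'>0$ is small depending on $q$. By \eqref{low}, the energies $E\le\la_*^2$ contribute at most $C\la_*(\la_*T)^q\le CT^{\nu-\eps'}$ to \eqref{parseval}. By \eqref{neumann}, those above $4\la_1^2$ contribute $O(1)$.

Let $q>1/2$. By \eqref{shellbound}, the shells with $\la\ge T^{-1/3+\eps'}$ contribute $O(T^{\nu-\eps})$ in expectation. On the remaining shells $\la\ge\la_*$ we have $\la^{3+\eps_0}\le\eta\le\la^{3-\eps_0}$. Theorem~\ref{shell} applies to them, with total error $O(T^{\nu-\eps})$ if $\eps'$ is small. By Lemma~\ref{limit}(b), extending the sum of the $\overline M_\la(\eta)$ to all $\la\in2^\Z$ costs another $O(T^{\nu-\eps})$. With $y=\sqrt E$, the full sum is
\[
\frac1\pi\int_0^\infty\Big(\frac4{\sigma^2y^2}\Big)^q\mm_q\Big(\frac2{\sigma^2Ty^3}\Big)dy=\D_qT^\nu .
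\]
Thus $\E|T^{-\nu}M_T^q-\D_q|\le CT^{-\eps}$. Apply the Borel--Cantelli lemma along $T=j^A$ with $A$ large. Since $TM_T^q$ increases with $T$, the almost sure statement follows, with a smaller $\eps$.

Let $q=1/2$ and $\ell=\log T$. The shells with $\la_*\le\la\le e^{-\sqrt\ell}$ may be replaced by their predicted values from Theorem~\ref{shell}, with a total $L^1$ error $Ce^{-c\sqrt\ell}$. By \eqref{shellbound}, these values are bounded, and their sum over $\la\le T^{-1/3}$ is $O(1)$. By Lemma~\ref{limit}(c), they tend to $3\D_{1/2}\log2$ as $\la\to0$ and $\eta/\la^3\to0$. There are $(1+o(1))\ell/(3\log2)$ shells between $T^{-1/3}$ and $e^{-\sqrt\ell}$. So the predicted values sum to $(\D_{1/2}+o(1))\ell$.

There remain $O(\sqrt\ell)$ shells with $\la>e^{-\sqrt\ell}$. In each, the sites $|n|\le\sqrt\ell\,\la^{-2}$ contribute at most $C\ell^{1/4}$, by Lemma~\ref{mass}(a). The other sites contribute at most $Ce^{-c\sqrt\ell}$ in expectation, by Theorem~\ref{uniform}. Altogether
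\[
|M_T^{1/2}-\D_{1/2}\ell|\le o(\ell)+Z_T,\qquad\E Z_T\le Ce^{-c\sqrt\ell},
\]
where the term $o(\ell)$ is nonrandom. This gives convergence in $L^1$, and almost sure convergence along $T=e^{\sqrt j}$. Monotonicity of $TM_T^{1/2}$ fills the gaps.
\end{proof}

\subsection{Proof of Lemma~\ref{scaling}}
Let $N=\lceil\la^{-1/100}\rceil$, so that $\alpha^{\pm1}\le CN^{1/10}$. Call a quantity \emph{negligible} if it is $O(\la^\tau)$ for every $\tau$. Let $F_n,R_n$ be the coordinates of $w_n$, and let $R_-$ be the mirror image of $R_0$. Since $1-|R_0|^2\asymp1/Y_0$, \eqref{Ybound} shows that $\E|R_0|^N$ is negligible. So is $\sum_{m\ge N}r_m$, by Lemma~\ref{limit}(a).

Put
\[
\Theta_n=\frac{J_n}{|F_0|^2\sin k}\in[0,1],\qquad\text{so that }\Theta_0=1-|R_0|^2 .
\]
We have $W_+=i\sin k\,(1-R_0)/(1+R_0)$, and likewise for $W_-$. Hence \eqref{weyl} gives
\begin{equation}\label{Jformula}
4\sin k\;J_n=\Big|\frac{1+R_-}{1-R_-R_0}\Big|^2\Theta_n .
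\end{equation}

Take one or two energies in $I_\la$. Call them \emph{nonresonant} if $|\mathbf d\cdot\mathbf k|\ge\la^{3/2}$ for all integer vectors $\mathbf d\ne0$ with entries at most $2N$ in absolute value. A single energy is always nonresonant. Resonant pairs occupy a proportion $O(N^2\la^{1/2})$ of $I_\la\times I_\la$. For nonresonant energies, we compute
\[
\rho_{\bfm,\bfm'}=\E\prod_jR_{0,j}^{m_j}\bar R_{0,j}^{m_j'},\qquad
y_{\bfm,\bfm'}(n)=\E\prod_jR_{0,j}^{m_j}\bar R_{0,j}^{m_j'}\Theta_{n,j}.
\]
We write $\rho_\bfm$ and $y_\bfm$ in the neutral case.

Normalize each solution by $F_1=1$. Then $w_0=A_1w_1$, and $w_1,w_2,\dots$ are independent of $A_1$. Averaging over $b_1$ and using stationarity, Lemma~\ref{onestep} with $s=1$ expresses $y(n+1)$ through $y(n)$. With $s=0$ it expresses $\rho$ through itself.

\smallskip\noindent$\bullet$ \textbf{Charged moments.}
Since $J_n-J_{n+1}\le C\eta\|w_n\|^2=C\eta Y_nJ_n/\la$, \eqref{Ybound} gives $\E(\Theta_n-\Theta_{n+1})\le CN\la^2$. So $y_{\bfm,\bfm'}(n+1)-y_{\bfm,\bfm'}(n)=O(N\la^2)$. On the other hand, Lemma~\ref{onestep} gives
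\[
y_{\bfm,\bfm'}(n+1)=e^{2i\mathbf d\cdot\mathbf k}y_{\bfm,\bfm'}(n)+O(N^2\la^2),
\]
and similarly for $\rho$. By nonresonance,
\begin{equation}\label{charged}
|\rho_{\bfm,\bfm'}|+|y_{\bfm,\bfm'}(n)|\le CN^2\la^{1/2}\qquad(\bfm\ne\bfm',\ m_j,m_j'\le N+2).
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Neutral moments.}
Let all $m_j<N$. Lemma~\ref{onestep} and \eqref{charged} give
\begin{gather}
\sum_j\gamma_j\big[m_j^2(\rho_{\bfm+\mathbf e_j}-2\rho_\bfm+\rho_{\bfm-\mathbf e_j})-2\alpha_jm_j\rho_\bfm\big]=O(N^4\la^{5/2}),\label{rhoeq}\\
y_\bfm(n+1)=\Big[\Big(I-\sum_j\gamma_j\K_{\alpha_j}\Big)y(n)\Big]_\bfm+O(N^4\la^{5/2}),\label{yeq}
\end{gather}
where $\K_{\alpha_j}$ acts on the index $m_j$.

By Lemma~\ref{limit}(a), $\prod_jr_{m_j}(\alpha_j)$ solves \eqref{rhoeq} with zero right side. Its difference from $\rho_\bfm$ vanishes at $\bfm=0$ and is negligible if some $m_j=N$. Suppose the modulus of this difference attains its maximum over $\{m_j\le N\}$ at any other point. There the second differences have a favorable sign, and $\sum_j\gamma_j\alpha_jm_j\ge c\la^2/N$. Hence in all cases
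\begin{equation}\label{rhosol}
\rho_\bfm=\prod_jr_{m_j}(\alpha_j)+O(N^5\la^{1/2})\qquad(m_j\le N).
\end{equation}

Now let $\bar y_\bfm(n)=\prod_j(e^{-\gamma_jn\K_{\alpha_j}}r^-(\alpha_j))_{m_j}$. By Taylor's formula and Lemma~\ref{limit}(b), it satisfies \eqref{yeq} with error $O(N^4\la^4)$. By \eqref{rhosol}, $y_\bfm(0)-\bar y_\bfm(0)=O(N^5\la^{1/2})$. Both $y_\bfm$ and $\bar y_\bfm$ are negligible if some $m_j=N$. In the rows with all $m_j<N$, the matrix in \eqref{yeq} has nonnegative entries and row sums at most $1-c\la^2/N$. Induction on $n$ gives
\begin{equation}\label{ysol}
y_\bfm(n)=\bar y_\bfm(n)+O(N^5\la^{1/2})\qquad(m_j<N,\ n\ge0).
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Self-averaging.}
In \eqref{Jformula}, write
\[
\frac{1+R_-}{1-R_-R_0}=\sum_{m<N}(R_-^m+R_-^{m+1})R_0^m+O(Y_-|R_0|^N).
\]
All moments of the remainder are negligible. Multiply out for the one or two energies, and use the independence of the two half-lines. We obtain $O(N^4)$ terms, each a product of one $\rho$ and one $y$. By \eqref{charged}, only those in which both factors are neutral matter. By \eqref{rhosol} and \eqref{ysol},
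\[
\E\prod_j\big(4\sin k_j\,J_n(z_j)\big)=\prod_j\J_{\alpha_j}(\gamma_jn)+O(N^7\la^{1/2}).
\]
So $Z(E)=4\sin k\,J_n-\J_\alpha(\gamma n)$ satisfies $|\E Z(E_1)Z(E_2)|\le C\la^{2/5}$ for nonresonant pairs. For every $E$, \eqref{Jformula} and \eqref{Ybound} give $\E Z(E)^2\le CN$. Therefore
\[
\E\Big|\int_{I_\la}\frac{Z(E)}{4\sin k}\,dE\Big|^2\le C\la^2\big(\la^{2/5}+N^3\la^{1/2}\big)\le C\la^{12/5}.
\]
Since $\sin k=\sqrt E\,(1+O(\la^2))$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{saturation}}
Write $I=I_\la$, $z=E+i\eta$ and $z'=E'+i\eta_0$. Let $\hat g=g^z/\|g^z\|$ and $\hat g'=g^{z'}/\|g^{z'}\|$. We couple $E$ and $E'$ so that $|\hat g|$ and $|\hat g'|$ are usually close.

Let $\mathsf P$ be the Poisson kernel at height $\eta_0-\eta$, and consider the finite measure
\[
d\Q=\la^{-1}\varrho(z)\,\mathsf P(E'-E)\,dE\,dE'\,d\P .
\]
For a fixed environment its marginals are $\la^{-1}\varrho(z)\,dE$ and $\la^{-1}\varrho(z')\,dE'$. With $\pi_n=J_n/\varrho\in[0,1]$, the expression in the lemma is at most
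\begin{equation}\label{coupling}
\la\int\big|1_I(E)\pi_n(z)-1_I(E')\pi_n(z')\big|\,d\Q .
\end{equation}
The set where $E\in I$ or $E'\in I$ has mass $O(1)$. Put
\[
\theta=\eta_0/\la^3=\la^{\eps_0},\qquad K=\theta^{-1/100},\qquad L=\lceil\eps_1\la^{-2}\log(1/\theta)\rceil .
\]
From that set we discard, in turn, the following subsets.
\begin{enumerate}
\item[(i)] The set where $|E-E'|>\theta^{1/2}\la^3$. Its part with $E\le8\la^2$ has mass $O(\theta^{1/2})$, by Lemma~\ref{mass}(a). Its part with $E>8\la^2$ has mass $O(\theta)$, since there $\int_I\mathsf P(E'-E)\,dE'\le C\eta_0/\la^2$.
\item[(ii)] The set where only one of $E,E'$ lies in $I$. Then $E$ is within $\delta$ of an endpoint of $I$. The mass is $O(\la)$, by Lemma~\ref{mass}(b) and \eqref{Ybound} at height $\delta$.
\item[(iii)] The set where $\varrho(z)$ or $\varrho(z')$ is below $\theta^{1/2}/\la$. Its mass is $O(\theta^{1/2})$.
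\item[(iv)] The set where $\Xi(\cdot,[-L,L])$ exceeds $K$ somewhere within distance $3\delta$ of $E$. Use \eqref{harnack} at height $\delta$, Cauchy--Schwarz, \eqref{Ybound} and Theorem~\ref{moments}(a). The mass is $O(K^{-1}\theta^{-C\eps_1})$.
\item[(v)] The set where $\sum_{|l|\ge L}(|\hat g_l|^2+|\hat g_l'|^2)>\theta^{\eps_2}$. Its mass is $O(\theta^{c\eps_1-\eps_2})$, by Theorem~\ref{uniform}.
\end{enumerate}
Choose $\eps_1$ small and then $\eps_2$ smaller. The discarded mass is then $O(\la^\eps)$.

Consider a point that remains. Let $\hat w,\hat w'$ be the data $w_0$ of $\hat g,\hat g'$. Let $u(w;z)$ be the solution of $Hu=zu$ with data $w$ at $0$, and let $\|\cdot\|_L$ be the norm of $\ell^2([-L,L])$. By (iv), (i) and Cauchy's estimate,
\begin{equation}\label{solbounds}
\|u(w;z)\|_L\le CK^2\la^{-1}\|w\|,\qquad\|u(w;z)-u(w;z')\|_L\le CK^2\theta^{1/2}\la^{-1}\|w\| .
\end{equation}
The sequence $\hat g$ equals $u(\hat w;z)$ on $l\ge0$. On $l\le0$ it is the solution with data $\hat w+(0,\|g^z\|^{-1})^{\mathsf T}$. By (iii), $\|g^z\|^{-1}\le\theta^{1/4}\la^2$. Hence
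\[
\|\hat g-u(\hat w;z)\|_L\le CK^2\theta^{1/4}.
\]
Together with (v) and \eqref{solbounds}, this gives $\|\hat w\|\ge cK^{-2}\la$. By \eqref{equiv} and (iv), $\|\hat w\|\le CK\la$. The same statements hold for $\hat g'$.

Summing \eqref{parts} for the two energies and subtracting, we get
\[
|\det(\hat w,\hat w')|\le|z-z'|\,\|\hat g\|\,\|\hat g'\|\le2\theta^{1/2}\la^3 .
\]
The left side equals $\la\|\hat w\|\operatorname{dist}(\hat w',\C\hat w)$. So there is $\zeta\in\C$ with $|\zeta|\le CK^3$ and $\|\hat w'-\zeta\hat w\|\le CK^2\theta^{1/2}\la$. By \eqref{solbounds},
\[
\|\hat g'-\zeta\hat g\|_L\le CK^5\theta^{1/4}=C\theta^{1/5}.
\]
Now (v) forces $|\zeta|=1+O(\la^\eps)$. Therefore $|\pi_n(z)-\pi_n(z')|\le C\la^\eps$ for every $n$, and \eqref{coupling} is $O(\la^{1+\eps})$.\qed

\section{Quantum Dynamics without Time Averaging}\label{sec:time}

Let $q>1/2$. We use Freud's Tauberian theorem \cite{Fre}; see also \cite[Chapter VII]{Kor}. It states that if $f\ge0$ and $\int_0^\infty e^{-t/T}f(t)\,dt=AT^{\rho}(1+O(T^{-\eps}))$ as $T\to\infty$, with $A,\rho,\eps>0$, then
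\[
\int_0^tf(s)\,ds=\frac{At^\rho}{\Gamma(\rho+1)}\Big(1+O\Big(\frac1{\log t}\Big)\Big).
\]
We combine it with a bound on the oscillation of $M^q(t)$.

\begin{proposition}\label{osc}
Let $T$ and $Q\le\log T$ be large, and put $U(t)=T^{-\nu/2}M^q(t)^{1/2}$. There is a random variable $Z\ge0$, with $\E Z^2\le C_\tau Q^{-\tau}$ for every $\tau$, such that
\[
|U(t)-U(t')|\le Q^C\big(|t-t'|/T\big)^{1/2}+CQ^{-c}+Z\qquad(t,t'\in[T,3T]).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Let $h=(\log t)^{-1/2}$. By Theorem~\ref{main}(1) and Freud's theorem, the average of $M^q$ over $[t,(1+h)t]$ is almost surely $(1+O(h))\D_qt^\nu/\Gamma(\nu+1)$.

Apply Proposition~\ref{osc} with $T=2^j\le t<2^{j+1}$ and $Q=(\log T)^\eps$, where $\eps$ is so small that $Q^Ch^{1/2}\to0$. We have $\E Z^2\le Cj^{-2}$, so $Z\to0$ almost surely. The oscillation of $U$ on $[t,(1+h)t]$ therefore tends to zero, which proves the almost sure limit. The same argument applied to $\E M^q(t)$ and $\|U(t)\|_{L^2(\P)}$ proves convergence of the expectations. Scheff\'e's lemma then gives convergence in $L^1$.

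Let $\Pi_t=t^{1/3}\sum_n|\psi_n(t)|^2\delta_{|n|/t^{2/3}}$. Almost surely, all its moments of rational order $q>1/2$ converge. By Lemma~\ref{limit}(b), the limits are at most $C^q\Gamma(q+1)$ for $q\ge1$, with $C$ independent of $q$. The method of moments shows that $x\,\Pi_t(dx)$ converges weakly to a nonrandom measure. Dividing by $x$ defines $\Pi$. Its moments of order $q>1/2$ are the stated ones, by uniform integrability at $0$ and at $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{osc}]
Let $\eta=1/(2T)$ and $\|\phi\|_{(q)}^2=\sum_n|n|^q|\phi_n|^2$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\check\chi(t)=\frac1{2\pi}\int\chi(E)e^{-itE}dE$. Choose a dyadic $\la_*\asymp QT^{-1/3}$. For dyadic $\la\in[\la_*,\la_1]$ and $t\in\R$, define
\[
\phi^\la(t)=\frac1{2\pi i}\int\chi(E/\la^2)e^{-itE}g^{E+i\eta}\,dE=\int_0^\infty\la^2\check\chi(\la^2(t-s))\,e^{-\eta s}\psi(s)\,ds .
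\]
By \eqref{neumann} and Fourier inversion, $\|e^{-\eta t}\psi(t)-\phi^{\la_1}(t)\|_{(q)}\le C$ for $t>0$. An integration by parts shows that $\phi^\la(t)=f_t(H)\delta_0$ with $|f_t(x)|\le C\min(1,\la^2/x)$. Lemma~\ref{mass}(a) then gives
\begin{equation}\label{phimass}
\|\phi^\la(t)\|^2\le C\la,\qquad\ip{\phi^\la(t)}{H\phi^\la(t)}\le C\la^3 .
\end{equation}

Let $\phi$ be $\phi^\la$ or $\phi^{2\la}-\phi^\la$, and let $\Sigma\subset[-8\la^2,8\la^2]$ be the support of its cutoff in $E$. The vector $i\partial_t\phi-(H-i\eta)\phi$ is a multiple of $\delta_0$. So, for every bounded real sequence $f$ with $f_0=0$,
\begin{equation}\label{current}
\Big|\Big(\frac d{dt}+2\eta\Big)\ip\phi{f\phi}\Big|\le C\sum_n|f_{n+1}-f_n|\,|\phi_n|\,|\phi_{n+1}-\phi_n| .
\end{equation}
For $x\ge4$, take $f_n=\min(1,(2n/x-1)_+)$ and integrate from $t=-\infty$, where $\phi$ vanishes. Cauchy--Schwarz, Plancherel's theorem and \eqref{equiv} give
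\begin{equation}\label{suptail}
\sup_t\sum_{n\ge x}|\phi_n(t)|^2\le\frac{C\la T}x\int_\Sigma J_{\lceil x/4\rceil}(E+i\eta)\,dE .
\end{equation}

\smallskip\noindent$\bullet$ \textbf{High energies.}
Let $\phi=\phi^{2\la}-\phi^\la$ and $K=\la^3T\ge cQ^3$. Then $\la^{1-2q}=T^\nu K^{-\nu}$, and $|E|\ge\la^2$ on $\Sigma$. Use Theorem~\ref{uniform} for $E>0$, and \eqref{CT} with Lemma~\ref{mass}(a) for $E<0$. For $x\ge\la^{-2}$, the right side of \eqref{suptail} then has expectation at most $CK\la e^{-cx\la^2}$. Split the moment at $|n|=\la^{-2}K^{\nu/(2q)}$ and use \eqref{phimass} on the inner part. This gives
\[
T^{-\nu/2}\sup_t\|\phi(t)\|_{(q)}\le CK^{-\nu/4}+Z_\la,\qquad\E Z_\la^2\le C_\tau K^{-\tau}.
\]
Sum over $\la_*\le\la<\la_1$, and let $Z$ be a large multiple of $\sum Z_\la$. For $t\in[T,3T]$ we obtain
\begin{equation}\label{reduce}
\big|U(t)-T^{-\nu/2}e^{\eta t}\|\phi^{\la_*}(t)\|_{(q)}\big|\le CQ^{-c}+Z/2 .
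\end{equation}

\smallskip\noindent$\bullet$ \textbf{Low energies.}
Let $\phi=\phi^{\la_*}$, $L_0=Q^{-4}T^{2/3}$, $L_1=Q^2T^{2/3}$ and
\[
f_n=\min\big(\max(|n|,L_0),L_1\big)^q-L_0^q .
\]
Then $0\le|n|^q-f_n\le L_0^q+(|n|^q-L_1^q)_+$. By \eqref{phimass}, \eqref{suptail} and \eqref{low},
\[
0\le\|\phi\|_{(q)}^2-\ip\phi{f\phi}\le C\la_*L_0^q+C\la_*(\la_*T)^qe^{-cQ}\le CT^\nu/Q .
\]
Also $|f_{n+1}-f_n|\le Q^CT^{2(q-1)/3}$. So \eqref{current} and \eqref{phimass} give
\[
\Big|\frac d{dt}\,e^{2\eta t}\ip\phi{f\phi}\Big|\le Q^CT^{2(q-1)/3}\la_*^2\le Q^CT^{\nu-1}\qquad(T\le t\le3T).
\]
Combine the last two bounds with \eqref{reduce} and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$.
\end{proof}

\appendix
\section{The Limiting Jacobi Matrix}

\begin{proof}[Proof of Lemma~\ref{limit}]
(a) Let $\rho=u/(1+u)$. Then $\partial_u\rho^m=m\rho^{m-1}(1-\rho)^2$, and an integration by parts gives the recursion. The bound follows from $\rho^m\le C_\tau((1+u)/m)^\tau$.

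(b) The form of $\K_\alpha$ is
\[
\sum_m(m+1)^2|y_{m+1}-y_m|^2+\alpha\sum_m(2m+1)|y_m|^2 .
\]
It is a Dirichlet form, so $e^{-x\K_\alpha}$ preserves positivity. The adjoint of the Ces\`aro operator has norm $2$ (Hardy's inequality), so $\K_\alpha\ge\frac14+\alpha$.

The sequence $r^-$ decays faster than any power, so it lies in the domain of $\K_\alpha$. The recursion gives
\[
(\K_\alpha r^-)_m=2\alpha(m+1)r_{m+1}-2\alpha mr_m+\alpha(2m+1)r_m^-=\alpha r_m^+ .
\]
Hence $e^{-x\K_\alpha}r^-$ is nonnegative and decreases in $x$, and
\[
\J_\alpha(x)=\alpha\ip{r^+}{\K_\alpha^{-1}e^{-x\K_\alpha}r^+}.
\]
Since $\J_\alpha(0)=\sum_m(r_m^2-r_{m+1}^2)=1$, this is the Laplace transform of a probability measure on $[\frac14+\alpha,\infty)$. Finally, $\sum_mr_m=1+1/(2\alpha)$, so $|\J_\alpha'|\le\alpha\|r^+\|^2\le4\alpha+2$. All claims in (b) follow.

(c) Let $h=2\alpha$. Identify a sequence $(y_m)$ with the function in $L^2(0,\infty)$ that equals $y_m$ on $[mh,(m+1)h)$. Then
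\[
\mm_q(\alpha)=\tfrac12\Gamma(q+1)\ip{r^+}{\K_\alpha^{-q-1}r^+}_{L^2}.
\]
We have $r_m=\int_0^\infty e^{-s}(1+h/s)^{-m}ds$. As $h\to0$, the function $r$ converges pointwise to
\[
f(p)=\int_0^\infty e^{-s-p/s}\,ds=2\sqrt p\,K_1(2\sqrt p),
\]
where $K_1$ is the modified Bessel function. Since $0\le r\le1$ and $\int r=1+h\to1=\int f$, the convergence holds in $L^2$. Thus $r^+\to2f$ in $L^2$.

For $\phi\in C_c^\infty(0,\infty)$, the sequences $\K_\alpha(\phi(mh))_m$ converge in $L^2$ to $\K_0\phi=-(p^2\phi')'+p\phi$. The substitution $\phi(p)=p^{-1/2}\Phi(\log p)$ turns $\K_0$ into $-\partial_s^2+\frac14+e^s$, for which $C_c^\infty$ is a core. All these operators are at least $\frac14$. Hence $\K_\alpha^{-1}$, extended by zero off the step functions, converges strongly to $\K_0^{-1}$. Therefore
\[
\mm_q(\alpha)\to2\Gamma(q+1)\ip f{\K_0^{-q-1}f}.
\]

The operator $\K_0$ has the generalized eigenfunctions $p^{-1/2}K_{iy}(2\sqrt p)$, with eigenvalues $(1+y^2)/4$. We use the Plancherel formula for the Kontorovich--Lebedev transform \cite{Yak}:
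\[
\int_0^\infty|F(x)|^2\frac{dx}x=\frac2{\pi^2}\int_0^\infty y\sinh(\pi y)|\hat F(y)|^2dy,\qquad\hat F(y)=\int_0^\infty F(x)K_{iy}(x)\frac{dx}x .
\]
With $x=2\sqrt p$, we have $\sqrt p\,f(p)=F(x):=\frac12x^2K_1(x)$ and $dp/p=2\,dx/x$. By \cite[6.576.4]{GR},
\[
\hat F(y)=\frac14\Big|\Gamma\Big(\frac{3+iy}2\Big)\Gamma\Big(\frac{1+iy}2\Big)\Big|^2=\frac{\pi^2(1+y^2)}{16\cosh^2(\pi y/2)} .
\]
It follows that
\[
\lim_{\alpha\to0}\mm_q(\alpha)=\Gamma(q+1)\frac{\pi^2}4\int_0^\infty\Big(\frac4{1+y^2}\Big)^q\,\frac{y(1+y^2)\sinh(\pi y/2)}{\cosh^3(\pi y/2)}\,dy .
\]
For $q=1/2$ this equals $\frac32\pi\sigma\D_{1/2}$.
\end{proof}

\end{document}
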